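\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{{\textup{loc}}}
\newcommand{\haus}{\,d{\mathcal H}^{n-1}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\title[Constraint maps near their free boundaries]{Constraint maps: a short proof of regularity near free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli, Guerra, Kim, and Shahgholian proved that an energy-minimizing map which avoids a uniformly convex obstacle is $C^{1,1}$ in a uniform neighborhood of its non-coincidence set. Their proof rests on the integrability of a negative power of the gradient near the singular set.

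We give a short proof of their theorem which needs no estimate of this kind. Beyond the standard partial regularity theory, it uses a Liouville theorem, one frequency computation for regular maps, and the mean value inequality for the distance to a supporting half-space. The same proof applies to every smooth convex obstacle with a power-type modulus of convexity, and so to all real-analytic convex obstacles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $n,m\geq 2$, an open set $\Omega\subset\R^n$, and a smooth domain $M\subset\R^m$ whose complement $M^c$, the \textit{obstacle}, is compact. A \textit{minimizing constraint map} is a map $u\colon\Omega\to\overline M$ which minimizes
\begin{equation}\label{eq:energy}
\cE[u]:=\int_\Omega |Du|^2\,dx
\end{equation}
among $\overline M$-valued Sobolev maps with the same boundary values. By a theorem of Duzaar \cite{D}, such a map satisfies
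\begin{equation}\label{eq:EL}
\Delta u=A_u(Du,Du)\chi_{u^{-1}(\partial M)}\quad\text{in }\Omega
\end{equation}
in the weak sense, with $A$ the second fundamental form of $\partial M$.

The domain splits into the \textit{coincidence set} $u^{-1}(\partial M)$ and the \textit{non-coincidence set} $u^{-1}(M)$, which meet along the \textit{free boundary}. Inside the coincidence set $u$ is a harmonic map into $\partial M$, and it can be discontinuous there. This paper concerns the theorem that, for uniformly convex obstacles, the discontinuities keep a definite distance from the free boundary.

\subsection{An overview of earlier work}

The partial regularity theory of constraint maps is due to Duzaar \cite{D} and Duzaar--Fuchs \cite{DF}, and is modeled on that of Schoen--Uhlenbeck \cite{SU} for harmonic maps. Strong compactness of minimizers comes from the work of Luckhaus \cite{L}. Figalli, Kim, and Shahgholian \cite{FKS} obtained the optimal $C^{1,1}$-regularity away from the singular set, and Liu \cite{Liu} has recently extended it to obstacles of class $C^{1,1}$.

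The position of the singular set relative to the free boundary was studied by Figalli, Guerra, Kim, and Shahgholian, first for a Bernoulli-type energy \cite{FGKS1} and then for \eqref{eq:energy} in \cite{FGKS2}. Theorem \ref{thm:main} below is the main result of the latter paper, where it is proved in three stages. The first is a uniform modulus of continuity for $\dist(u,M^c)$. The second, and the hardest, is a bound on $\int|Du|^{-\gamma}$ near points of large energy, obtained from frequency estimates and a Calder\'on--Zygmund decomposition. The third is a De Giorgi iteration. In the later article \cite{FGKS3}, the same authors streamline and strengthen the second stage by showing that $|Du|$ is an $A_\infty$-weight.

\subsection{Main results}

As in \cite{FGKS2}, the obstacle is called \textit{uniformly convex} if there is $R_0>0$ such that each point of $\partial M$ lies on the boundary of a closed ball of radius $R_0$ containing $M^c$. Our purpose is to give a simpler proof of the following statement.

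\begin{thm}[{\cite[Theorem 1.1]{FGKS2}}]\label{thm:main}
Assume that $M^c$ is uniformly convex, and let $\Lambda>0$. One can find $\delta\in(0,\frac12)$ and $c>1$, determined by $n$, $m$, $\partial M$, and $\Lambda$, with the following property. Every minimizing constraint map $u\in W^{1,2}(B_2;\overline M)$ with $\|u\|_{W^{1,2}(B_2)}\leq\Lambda$ is of class $C^{1,1}$ on $B_1\cap B_\delta(u^{-1}(M))$, and
$$
\|u\|_{C^{1,1}(B_1\cap B_\delta(u^{-1}(M)))}\leq c.
$$
\end{thm}

Write $\rho(y):=\dist(y,M^c)$, and let $\nu$ be the unit normal to $\partial M$ pointing into $M$. Apart from convexity itself, we use only one consequence of uniform convexity: there are $L\geq1$ and $\beta\in(0,1]$ such that
\begin{equation}\label{eq:cap}
|y-q|\leq L\rho(y)^\beta\qquad\text{whenever } q\in\partial M,\quad (y-q)\cdot\nu(q)\geq0,\quad \rho(y)\leq1.
\end{equation}
That is, a point beyond the tangent plane at $q$ can be close to the obstacle only if it is close to $q$. Uniformly convex obstacles satisfy \eqref{eq:cap} with $\beta=\frac12$ (Lemma \ref{lem:cap}). The value of $\beta$ plays no role in the proof, so we obtain the following extension at no extra cost.

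\begin{thm}\label{thm:cap}
The conclusion of Theorem \ref{thm:main} holds for every smooth compact convex obstacle satisfying \eqref{eq:cap}.
\end{thm}

This includes all convex obstacles with real-analytic boundary (Remark \ref{rem:analytic}), for instance $\{y_1^4+\dots+y_m^4\leq1\}$, whose curvatures vanish at some points. Convexity alone is not sufficient, since flat sides can force singularities onto the free boundary \cite[Theorem 1.3]{FGKS2}.

Let us describe the proof. If the theorem fails, there are points of the non-coincidence set at which the normalized energy reaches the $\e$-regularity threshold at arbitrarily small scales. We rescale at those scales. The rescaled maps $u_k$ are uniformly regular near the origin and converge to a non-constant entire minimizer. By a Liouville theorem (Lemma \ref{lem:liouville}), this limit takes values in $\partial M$. It remains to show that $u_k(0)\in\partial M$ for large $k$. This is a statement about regular maps only (Proposition \ref{prop:contact}), so no estimate across the singular set is needed.

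To prove it, we suppose that $u_k(0)\in M$ and compare two quantities on $B_r$: the maximum $S(r)$ of $\rho\circ u_k$, and the mean distance $\Theta(r)$ from $u_k$ to a fixed point of $\partial M$. A frequency formula shows that $\Theta$ is doubling. At the largest radius where $S(r)^\beta\geq r\Theta(r)$, the function $S$ is then doubling as well. Now take a maximum point of $\rho\circ u_k$ in this ball, and the tangent plane at the point of the obstacle nearest to its image. By the mean value inequality, $u_k$ lies beyond this plane on a fixed proportion of the doubled ball. By \eqref{eq:cap}, it is almost constant there. After normalization, we obtain in the limit a non-constant harmonic function with a level set of positive measure, which is absurd.

Several ingredients are borrowed. Working at the scale where the energy reaches a fixed threshold, and bounding a frequency at that scale, are ideas of \cite[Section 4]{FGKS2}; see also \cite{CN}. Subharmonicity of the distance to convex sets containing the obstacle is in \cite[Lemma 3.2]{FGKS2}, following \cite{FGKS1}, and supporting planes appear in \cite[Section 2.4]{FGKS2}. Lemma \ref{lem:doubling} is a variant of Almgren's monotonicity formula \cite{A}, in the spirit of \cite{GL,GS}. Lemma \ref{lem:liouville} is close to \cite[Theorem 5.3]{FGKS2} and also uses a blow-down, but there the rigidity is deduced from the $L^{-\gamma}$-estimate, while here it is proved directly. We include proofs of all these lemmas.

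The new step is Proposition \ref{prop:contact}. Together with the Liouville theorem, it replaces all three stages described above. We neither use nor reprove the $L^{-\gamma}$ and $A_\infty$ estimates of \cite{FGKS2,FGKS3}, which have an interest of their own.

\subsection{Organization of the paper}

Section \ref{sec:prelim} states the standard results that we quote and derives some elementary consequences of convexity. Section \ref{sec:doubling} contains the frequency computation, and Section \ref{sec:contact} the key proposition. In Section \ref{sec:reg} we prove the Liouville theorem and then Theorems \ref{thm:main} and \ref{thm:cap}.

\subsection{Notation}

We write $B_r(x_0)$ for an open ball, $B_r:=B_r(0)$, and $B_r(F)$ for the open $r$-neighborhood of a set $F$. The symbols $|F|$, $\fint$, and $\partial_r$ denote Lebesgue measure, the average, and the radial derivative. The normalized energy is
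$$
E(u,x_0,r):=r^{2-n}\int_{B_r(x_0)}|Du|^2\,dx.
$$

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem setting}

From now on $M^c$ is smooth, compact, and convex, and $\Pi$ is the nearest point projection onto $M^c$. We only use minimality in the interior. Thus a map $u\in W^{1,2}_\loc(\Omega;\overline M)$ is called minimizing if it minimizes the energy, for its own boundary values, on every ball $B\Subset\Omega$. In particular, $\Omega=\R^n$ is allowed.

The singular set $\Sigma(u)$ is the complement of the largest open set on which $u$ is locally $C^{1,1}$. Outside $\Sigma(u)$ we use the continuous representative. Following \cite{FGKS2}, the non-coincidence set $u^{-1}(M)$ consists of the points $x$ such that $\lim_{r\to0}\|\rho\circ u\|_{L^\infty(B_r(x))}>0$.

\subsection{Known results}

Besides \eqref{eq:EL} and linear elliptic theory, we quote three facts about minimizers. All three hold without convexity of the obstacle, and they are also the starting point of \cite{FGKS2}. The first follows from inner variations, which preserve the constraint; see \cite[Section 2.4]{Si}.

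\begin{lem}[Monotonicity formula]\label{lem:monot}
If $u$ is a minimizing constraint map in $\Omega$, then $r\mapsto E(u,x_0,r)$ is locally absolutely continuous on $(0,\dist(x_0,\partial\Omega))$, and for a.e.\ $r$
$$
\frac{d}{dr}E(u,x_0,r)=2r^{2-n}\int_{\partial B_r(x_0)}|\partial_ru|^2\haus .
$$
\end{lem}

\begin{lem}[Compactness, \cite{L}]\label{lem:compact}
A sequence of minimizing constraint maps in a ball $B$ which is bounded in $W^{1,2}\cap L^\infty(B)$ has a subsequence converging strongly in $W^{1,2}_\loc(B)$ to a minimizing constraint map.
\end{lem}

\begin{thm}[$\e$-regularity, \cite{D,FKS}]\label{thm:e-reg}
Given $b>0$, there are $\e_0,c_0>0$, depending only on $n$, $m$, $\partial M$, and $b$, with the following property. If $u$ is a minimizing constraint map in $\Omega$ with $|u|\leq b$, $B_{2r}(x_0)\Subset\Omega$, and $E(u,x_0,2r)\leq\e_0^2$, then $u\in C^{1,1}(B_r(x_0))$ and
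$$
r\|Du\|_{L^\infty(B_r(x_0))}+r^2\|D^2u\|_{L^\infty(B_r(x_0))}\leq c_0.
$$
\end{thm}

As usual, Theorem \ref{thm:e-reg} and a covering argument \cite[Section 2.4.3]{EG} give $\cH^{n-2}(\Sigma(u))=0$ for bounded minimizers. In particular, the relatively closed set $\Sigma(u)$ has measure zero and does not disconnect a connected domain.

\subsection{Consequences of convexity}

Since $M^c$ is convex, \eqref{eq:EL} says that $\Delta u=0$ where $u\in M$, and that $\Delta u=-\lambda\,\nu(u)$ with $0\leq\lambda\leq C|Du|^2$ where $u\in\partial M$. Convexity and smoothness also give $0\leq(y-p)\cdot\nu(y)\leq C|y-p|^2$ for $y,p\in\partial M$. Hence there is $c_1=c_1(\partial M)$ such that, a.e.\ in $\Omega\setminus\Sigma(u)$ and for every $p\in\partial M$,
\begin{equation}\label{eq:lap}
|\Delta u|\leq c_1|Du|^2,\qquad 0\leq-(u-p)\cdot\Delta u\leq c_1|Du|^2|u-p|^2.
\end{equation}

\begin{lem}\label{lem:subharm}
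Let $u$ be a minimizing constraint map, and let $Y\supset M^c$ be closed and convex. Then $\dist(u,Y)^2$ is weakly subharmonic.
\end{lem}

\begin{proof}
Let $\Pi_Y$ be the projection onto $Y$ and put $V:=u-\Pi_Y\circ u$, so that $D_\alpha\dist(u,Y)^2=2V\cdot D_\alpha u$. As $\Pi_Y$ is $1$-Lipschitz, $Du:DV\geq0$ a.e. Let $\vp\geq0$ be a test function supported in a ball. For small $t>0$ the map $u-t\vp V$ is admissible, because values in $Y$ do not move and values outside $Y$ remain outside $Y$. By minimality,
\[
0\geq\int Du:D(\vp V)\,dx\geq\frac12\int D\vp\cdot D\dist(u,Y)^2\,dx.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cap}
A uniformly convex obstacle satisfies \eqref{eq:cap} with $\beta=\frac12$.
\end{lem}

\begin{proof}
Let $q$ and $y$ be as in \eqref{eq:cap}. The obstacle lies in the closed ball of radius $R_0$ centered at $q-R_0\nu(q)$. Therefore
$$
(R_0+\rho(y))^2\geq|y-q+R_0\nu(q)|^2\geq|y-q|^2+R_0^2,
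$$
and so $|y-q|^2\leq(2R_0+1)\rho(y)$.
\end{proof}

\begin{rem}\label{rem:analytic}
Convex obstacles with real-analytic boundary also satisfy \eqref{eq:cap}. Indeed, consider the compact semianalytic set of triples $(q,z,y)\in\partial M\times\partial M\times\R^m$ with $(y-q)\cdot\nu(q)\geq0$ and $|y-z|\leq1$. A compact analytic hypersurface contains no segment, so on this set $y=z$ implies $y=q$. \L ojasiewicz's inequality \cite[Theorem 6.4]{BM} then gives $|y-q|\leq L|y-z|^\beta$, and we take $z=\Pi(y)$.
\end{rem}

\section{A doubling estimate for regular maps}\label{sec:doubling}

In this section we bound the frequency of $u-p$, where $p\in\partial M$. For such $p$ the error term has a sign and is quadratic in $u-p$, by \eqref{eq:lap}, and this keeps the computation short.

\begin{lem}[Doubling]\label{lem:doubling}
Let $u$ be a minimizing constraint map of class $C^{1,1}$ in a neighborhood of $\overline{B_R}$. Let $p\in\partial M$, and set
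$$
H(r):=r^{1-n}\int_{\partial B_r}|u-p|^2\haus,\qquad\kappa:=c_1\|Du\|_{L^\infty(B_R)}^2.
$$
If $H(R)>0$ and $\mu\geq E(u,0,R)/H(R)+\kappa R^2$, then $r^{-2\mu}H(r)$ is non-increasing on $(0,R]$.
\end{lem}

\begin{proof}
Let $f:=-(u-p)\cdot\Delta u$, so that $0\leq f\leq\kappa|u-p|^2$ by \eqref{eq:lap}. By the divergence theorem,
\begin{equation}\label{eq:I}
I(r):=\frac r2H'(r)=r^{2-n}\int_{\partial B_r}(u-p)\cdot\partial_ru\haus=E(u,0,r)-r^{2-n}\int_{B_r}f\,dx.
\end{equation}
Let $(a,R]$ be the largest interval of this form on which $H>0$. We differentiate the last expression in \eqref{eq:I} using Lemma \ref{lem:monot}, and discard the nonnegative term $(n-2)r^{1-n}\int_{B_r}f\,dx$. With the Cauchy--Schwarz inequality, this gives a.e.\ on $(a,R]$
$$
I'\geq2r^{2-n}\int_{\partial B_r}|\partial_ru|^2\haus-\kappa rH\geq\frac{2I^2}{rH}-\kappa rH.
$$
Consequently,
$$
\Big(\frac IH\Big)'=\frac{I'}H-\frac{2I^2}{rH^2}\geq-\kappa r.
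$$
Since $I(R)\leq E(u,0,R)$, integration from $r$ to $R$ yields $I/H\leq\mu$, that is, $rH'\leq2\mu H$. Thus $r^{-2\mu}H(r)$ is non-increasing on $(a,R]$. In particular $H(r)\geq(r/R)^{2\mu}H(R)$ there, which forces $a=0$.
\end{proof}

The lemma also yields the only form of unique continuation that we need. It is a special case of a well-known fact, see \cite[Theorem 1.1]{FGKS3}.

\begin{cor}\label{cor:ucp}
Let $u$ be a bounded minimizing constraint map in $\R^n$. If $u=p\in\partial M$ in some ball, then $u\equiv p$.
\end{cor}

\begin{proof}
Let $U$ be the open set of points near which $u=p$. If $x\in U$ and $\overline{B_R(x)}\cap\Sigma(u)=\emptyset$, then $u=p$ on $\partial B_R(x)$, since otherwise Lemma \ref{lem:doubling} would give $H>0$ at all smaller radii. Thus $U$ contains every ball centered in $U$ which misses $\Sigma(u)$. It follows that $U$ is relatively closed in $\R^n\setminus\Sigma(u)$, which is connected and has full measure.
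\end{proof}

\section{Contact near non-constant maps into the boundary}\label{sec:contact}

We now prove the key step: a regular minimizer which is close to a non-constant map into $\partial M$ touches the obstacle. This is the only place where \eqref{eq:cap} is used.

\begin{prop}\label{prop:contact}
Assume \eqref{eq:cap}. Let $u_k\in C^{1,1}(B_1;\overline M)$ be minimizing constraint maps with $\sup_k\|Du_k\|_{L^\infty(B_1)}<\infty$, which converge uniformly to a non-constant map $v\colon B_1\to\partial M$. Then $u_k(0)\in\partial M$ for all large $k$.
\end{prop}

\begin{proof}
Suppose that $u_k(0)\in M$ along a subsequence, which we do not relabel. Put $p_k:=\Pi(u_k(0))\in\partial M$ and
$$
S_k(r):=\max_{\overline{B_r}}\rho\circ u_k,\qquad\Theta_k(r):=\bigg(\fint_{B_r}|u_k-p_k|^2\,dx\bigg)^{1/2}.
$$
Below, $k$ is large and $C$ denotes constants independent of $k$.

\begin{step}
Choice of a scale.
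\end{step}

Since $v$ is not constant, there is $R\in(0,1)$ such that $v\not\equiv v(0)$ on $\partial B_R$. Let $H_k$ be the function of Lemma \ref{lem:doubling} for $u_k$ and $p_k$. As $p_k\to v(0)$, we have $H_k(R)\geq1/C$, so the lemma applies with an exponent $\mu$ independent of $k$. From $\Theta_k(r)^2=|B_1|^{-1}\int_0^1t^{n-1}H_k(tr)\,dt$ we deduce that
\begin{equation}\label{eq:Theta}
r^{-\mu}\Theta_k(r)\text{ is non-increasing}\quad\text{and}\quad\Theta_k(r)\geq r^\mu/C\qquad\text{on }(0,R].
\end{equation}
The inequality $S_k(r)^\beta\geq r\Theta_k(r)$ holds for small $r$, because $\rho(u_k(0))>0$. Let $r_k$ be the largest radius in $(0,R]$ for which it holds, and write $\theta_k:=\Theta_k(r_k)$. Since $v$ takes values in $\partial M$, we have $S_k(R)\to0$. By \eqref{eq:Theta}, $r_k^{1+\mu}\leq CS_k(R)^\beta$, and so $r_k\to0$. We may thus assume that $4r_k\leq R$ and $S_k(R)\leq1$. The maximality of $r_k$ and \eqref{eq:Theta} give
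\begin{equation}\label{eq:S}
S_k(2r_k)^\beta\leq2r_k\Theta_k(2r_k)\leq2^{1+\mu}r_k\theta_k\leq2^{1+\mu}S_k(r_k)^\beta.
\end{equation}

\begin{step}
At this scale, $u_k$ is almost constant on a set of definite size.
\end{step}

Choose $x_k\in\overline{B_{r_k}}$ with $\rho(u_k(x_k))=S_k(r_k)$, and let $q_k:=\Pi(u_k(x_k))\in\partial M$. The half-space $Y_k:=\{y:(y-q_k)\cdot\nu(q_k)\leq0\}$ contains the obstacle. Hence $g_k:=\dist(u_k,Y_k)$ satisfies $g_k\leq\rho\circ u_k$, with equality at $x_k$. Set
$$
F_k:=\{x\in B_2:g_k(r_kx)>0\}.
$$
By Lemma \ref{lem:subharm} and the mean value inequality on $B_{r_k}(x_k)\subset B_{2r_k}$,
$$
S_k(r_k)^2=g_k(x_k)^2\leq\fint_{B_{r_k}(x_k)}g_k^2\,dx\leq S_k(2r_k)^2\,\frac{|F_k|}{|B_1|}.
$$
So $|F_k|\geq1/C$ by \eqref{eq:S}. Moreover, for $x\in F_k$ the point $u_k(r_kx)$ lies outside $Y_k$, and therefore \eqref{eq:cap} and \eqref{eq:S} yield
\begin{equation}\label{eq:flat}
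|u_k(r_kx)-q_k|\leq LS_k(2r_k)^\beta\leq Cr_k\theta_k\qquad\text{for all }x\in F_k.
\end{equation}

\begin{step}
Passage to the limit.
\end{step}

Define $h_k(x):=(u_k(r_kx)-p_k)/\theta_k$ for $x\in B_4$. By \eqref{eq:Theta}, \eqref{eq:lap}, and the uniform bound on $Du_k$,
$$
\fint_{B_1}|h_k|^2\,dx=1,\qquad\fint_{B_4}|h_k|^2\,dx\leq4^{2\mu},\qquad|\Delta h_k|\leq Cr_k|Dh_k|\quad\text{a.e.\ in }B_4.
$$
Caccioppoli's inequality and the interior $W^{2,s}$-estimates \cite[Theorem 9.11]{GT} bound $h_k$ in $W^{2,s}_\loc(B_4)$ for every $s<\infty$. Along a subsequence, $h_k$ therefore converges in $C^1_\loc(B_4)$ to a harmonic map $h\colon B_4\to\R^m$ with $h\not\equiv0$. Also $h(0)=0$, since by \eqref{eq:S}
$$
\theta_k|h_k(0)|=\rho(u_k(0))\leq S_k(2r_k)\leq S_k(2r_k)^\beta\leq Cr_k\theta_k.
$$
Thus $h$ is not constant.

On the other hand, \eqref{eq:flat} says that $|h_k-a_k|\leq Cr_k$ on $F_k$, where $a_k:=(q_k-p_k)/\theta_k$. In particular the vectors $a_k$ are bounded, and we may assume that $a_k\to a$. For each $\eta>0$, the set $\{|h-a|\leq\eta\}\cap B_2$ contains $F_k$ for large $k$, so its measure is at least $1/C$. Letting $\eta\to0$, we find that $\{h=a\}$ has positive measure. This is impossible for a non-constant real-analytic map.
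\end{proof}

\section{Regularity near free boundaries}\label{sec:reg}

To apply Proposition \ref{prop:contact}, we need to know that blow-up limits take values in $\partial M$. This follows from the next lemma, which requires only convexity of the obstacle.

\begin{lem}[Liouville theorem]\label{lem:liouville}
Let $v$ be a bounded, non-constant, minimizing constraint map in $\R^n$ with $\sup_{R>0}E(v,0,R)<\infty$. Then $v\in\partial M$ a.e.
\end{lem}

\begin{proof}
The function $w:=(\rho\circ v)^2$ is bounded, and it is subharmonic by Lemma \ref{lem:subharm}. Suppose that its essential supremum $a$ is positive. For a.e.\ $x$ and all $R\geq|x|$, the mean value inequality gives
$$
\fint_{B_R}(a-w)\leq2^n\fint_{B_{2R}(x)}(a-w)\leq2^n(a-w(x)).
$$
As $w(x)$ can be taken arbitrarily close to $a$, the left-hand side tends to $0$ as $R\to\infty$.

By Lemma \ref{lem:compact}, there are $R_j\to\infty$ such that $v(R_j\,\cdot)$ converges strongly in $W^{1,2}_\loc(\R^n)$ to a bounded minimizing constraint map $v_\infty$. By the above, $(\rho\circ v_\infty)^2=a>0$ a.e. Hence $\Delta v_\infty=0$ by \eqref{eq:EL}, and $v_\infty$ is constant by the classical Liouville theorem. Strong convergence now gives $E(v,0,R_j)\to0$. By Lemma \ref{lem:monot}, $v$ is constant, a contradiction.
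\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cap}]
By Lemma \ref{lem:cap}, it suffices to prove Theorem \ref{thm:cap}. Since $(\rho\circ u)^2$ is subharmonic and $M^c$ is compact, we have $|u|\leq b$ in $B_{7/4}$ for some $b=b(n,m,\partial M,\Lambda)$. Let $\e_0$ be the corresponding constant in Theorem \ref{thm:e-reg}. We claim that there is $\delta=\delta(n,m,\partial M,\Lambda)\in(0,\frac1{16})$ such that
\begin{equation}\label{eq:claim}
E(u,x_0,4\delta)\leq\e_0^2\qquad\text{for every }x_0\in B_{3/2}\setminus\Sigma(u)\text{ with }u(x_0)\in M.
\end{equation}

If not, then for each $k\geq5$ there are a map $u_k$ as in the theorem and a point $x_k\in B_{3/2}\setminus\Sigma(u_k)$ with $u_k(x_k)\in M$ and $E(u_k,x_k,1/k)>\e_0^2$. As $x_k$ is a regular point, $E(u_k,x_k,r)\to0$ as $r\to0$. So there is $s_k\in(0,1/k)$ with $E(u_k,x_k,s_k)=\e_0^2$. By Lemma \ref{lem:monot}, the rescaled maps $v_k(x):=u_k(x_k+s_kx)$ satisfy
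$$
v_k(0)\in M,\qquad E(v_k,0,1)=\e_0^2,\qquad\|v_k\|_{L^\infty(B_R)}\leq b,\qquad E(v_k,0,R)\leq4^{n-2}\Lambda^2
$$
for all $R\leq1/(4s_k)$. By Lemma \ref{lem:compact}, a subsequence converges strongly in $W^{1,2}_\loc(\R^n)$ to a bounded minimizing constraint map $v$ with $E(v,0,1)=\e_0^2$ and $\sup_RE(v,0,R)<\infty$. Lemma \ref{lem:liouville} shows that $v$ takes values in $\partial M$, and then Corollary \ref{cor:ucp} shows that $v$ is not constant in $B_{1/2}$. By Theorem \ref{thm:e-reg}, the maps $v_k$ are bounded in $C^{1,1}(B_{1/2})$, so they converge to $v$ uniformly there. Proposition \ref{prop:contact}, applied to $v_k(\cdot/2)$, gives $v_k(0)\in\partial M$ for large $k$. This contradiction proves \eqref{eq:claim}.

Now let $x\in B_1\cap B_\delta(u^{-1}(M))$. Then $\rho\circ u>0$ on a subset of $B_\delta(x)$ of positive measure. Since $|\Sigma(u)|=0$, there is $x_0\in B_\delta(x)\setminus\Sigma(u)$ with $u(x_0)\in M$. By \eqref{eq:claim} and Theorem \ref{thm:e-reg}, $u$ is of class $C^{1,1}$ in $B_{2\delta}(x_0)\supset B_\delta(x)$, and
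$$
|u|\leq b,\qquad|Du|\leq c_0\delta^{-1},\qquad|D^2u|\leq c_0\delta^{-2}\qquad\text{in }B_\delta(x).
$$
These bounds control the difference quotients of $u$ and $Du$ between any two points of $B_1\cap B_\delta(u^{-1}(M))$ at distance less than $\delta$. For points farther apart, the bounds on $|u|$ and $|Du|$ suffice. The $C^{1,1}$-estimate follows.
\end{proof}

\end{document}
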